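\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ccol}{\cC_{\mathsf{col}}}
\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Cond}{\mathsf{Cond}}

\title{Erasure Code Families with a Constant Number of Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Over every fixed finite field, we give a strongly explicit family of
  exponentially many linear codes of length $N$ and rate
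  $1-\delta-\eta$ such that no set of $\delta N$ erasures defeats more
  than $O(\eta^{-3})$ of them. Encoding and decoding take quasi-linear
  time. This has the following consequences:
  \begin{enumerate}
  \item Erasure code families with error $\eps$ and size
    $O(\eps^{-1}\eta^{-3})$, for all $\eps\ge 2^{-\Omega_\eta(N)}$.
    The previous explicit bound, due to Chen, Cheraghchi, and
    Shagrithaya, was $O(\eps^{-5}\eta^{-10})$ and required
    $N\ge\poly(1/\eps)$;
  \item Strong linear extractors and lossless condensers for
    symbol-fixing sources, with seed length
    $\log(1/\eps)+3\log(1/\eta)+O(1)$ and output length within
    $\eta N$ of the entropy;
  \item Codes on bipartite graphs whose overhead on one side is a
    constant number of vertices.
  \end{enumerate}
  The dependence of the size on $\eps$ is optimal. The dependence on
  $\eta$ remains a factor $\eta^{-2}$ above that of random families.
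\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Background}

A code that corrects a $\delta$ fraction of erasures has rate at most
$1-\delta$. Over a fixed field such as $\F_2$, the Plotkin bound keeps
every long code away from this limit. A \emph{family} of codes can
approach it, provided that the erasures are chosen before a random
member of the family is drawn. One asks for linear codes of length $N$
and rate $1-\delta-\eta$ such that each set of at most $\delta N$
erasures defeats at most an $\eps$ fraction of them. The quantity to
minimize is the size of the family, whose logarithm is the number of
random bits that the sender and the receiver share.

A random family of size $O(1/(\eps\eta))$ has this property
\cite[Lemma~16]{CCS25}. Cheraghchi \cite{Che09} obtained explicit
families from linear extractors and condensers, with size polynomial
in $N/\eps$ for fixed $\eta$. Chen, Cheraghchi, and Shagrithaya
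\cite[Corollary~29]{CCS25} removed the dependence on $N$. Their
families are strongly explicit, have quasi-linear time algorithms, and
have size $O(\eps^{-5}\eta^{-10})$. We know of no later improvement.

A member of their family is specified by two independent choices: a
shuffle of the coordinates, given by the seed of an extractor, and an
inner code. Each choice must succeed with probability $1-O(\eps)$, and
the two costs multiply. Even with optimal extractors, the resulting
bound is $O(\eps^{-3}\eta^{-6})$ \cite[Theorem~27]{CCS25}. The
construction also needs $N\ge\poly(1/(\eps\eta))$, and a search that
takes time $\exp(\poly(1/(\eps\eta)))$. This time bound is polynomial
in $N$ only when $1/\eps$ is at most a small power of $\log N$.

Two recent lines of work are related but address different regimes.
Derandomizations based on the Alon--Edmonds--Luby construction
\cite{AEL95}, such as \cite{JS25}, let the alphabet grow as $\eta$
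shrinks. The lossless rank extractors of \cite{GRSZ26,CDG26} handle
arbitrary subspaces in place of erasure patterns, over fields that
grow with the rank. For arbitrary subspaces, a constant number of
failures is impossible: one non-zero word from each of
$\lfloor\delta N\rfloor$ codes spans a subspace of dimension at most
$\delta N$ that meets all of these codes.

\subsection{Overview of the Results and Techniques}

\paragraph{Linear Erasure Code Families.}
Our main result bounds the \emph{number} of codes that an erasure
pattern can defeat, independently of the size of the family.

\begin{thm}[Theorem~\ref{thm:main}, Simplified]
  Fix a prime power $q$, $\delta\in[0,1)$, and $\eta\in(0,1-\delta)$.
  For all large $N$, there is a strongly explicit family of
  $2^{\Omega_\eta(N)}$ linear codes in $\F_q^N$, each of rate at least
  $1-\delta-\eta$, such that every set of at most $\delta N$ erasures
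  is corrected, in quasi-linear time, by all but $O(\eta^{-3})$ of the
  codes.
\end{thm}

Any $\Theta(\eps^{-1}\eta^{-3})$ of these codes form a family with
error $\eps$ (Corollary~\ref{coro:family}). The table compares the
parameters.

\begin{center}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{l|ccc}
    & Size & Length needed & Pre-processing \\ \hline
    \cite{CCS25} & $O(\eps^{-5}\eta^{-10})$ & $\poly(1/(\eps\eta))$
      & $\exp(\poly(1/(\eps\eta)))$ \\
    This work & $O(\eps^{-1}\eta^{-3})$ & $\poly(1/\eta)\log(2/\eps)$
      & $\exp(\poly(1/\eta))$ \\
    Random codes & $O(\eps^{-1}\eta^{-1})$ & $O(\eta^{-1}\log(2/\eps))$
      & not explicit
  \end{tabular}
\end{center}

For $\delta>0$ and small $\eta$, every family has size
$\Omega(\eps^{-1}\log^2(1/\eta))$ and length at least $\log(1/\eps)$
(Corollary~\ref{coro:lower}). Thus both our size and our length depend
optimally on $\eps$. We do not match random codes in the dependence on
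$\eta$.

\paragraph{Extractors for Symbol-Fixing Sources.}
By the correspondence of \cite{Che09}, the theorem can be read as a
construction of linear extractors and condensers.

\begin{coro}[Corollary~\ref{coro:ext}, Simplified]
  Symbol-fixing sources over $\F_q^N$ with entropy $\rho N$ have
  explicit strong linear extractors with output length $(\rho-\eta)N$,
  and explicit linear lossless condensers with output length
  $(\rho+\eta)N$. For every error $\eps\ge2^{-\Omega_\eta(N)}$, the
  seed length is $\log(1/\eps)+3\log(1/\eta)+O(1)$.
\end{coro}

The seed length in \cite[Corollary~30]{CCS25} is
$5\log(1/\eps)+10\log(1/\eta)+O(1)$.

\paragraph{Bipartite Graph Codes.}
The codes on $M\times N$ matrices in \cite[Section~4]{CCS25} have
nearly optimal rate when fixed fractions of the rows and columns are
erased. With our family, the same construction loses only a constant
number of rows. It is therefore nearly optimal even when an
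exponentially small fraction of the rows survives.

\begin{coro}[Corollary~\ref{coro:graph}, Simplified]
  For $k\le M\le 2^{N/\poly(1/\eta)}$, there is an explicit linear code
  in $\F_q^{M\times N}$ of dimension at least $k(1-\delta-\eta)N$ that
  can be decoded from any submatrix with $k+O(\eta^{-3})$ rows and
  $(1-\delta)N$ columns.
\end{coro}

\paragraph{Techniques.}
We do not shuffle the coordinates. All codes in the family use the same
partition into short blocks, so the erasures may be spread very
unevenly over the blocks. An invertible matrix turns each block into a
sequence of $m=\Theta(1/\eta)$ large symbols. If a $\theta$ fraction
of the block is erased and the matrix is typical, then the first
$\theta m+O(1)$ symbols determine the block, and hence its other
symbols. We write these sequences as the rows of an array, shift the
rows by different amounts, and protect each column with a nearly-MDS
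code. The decoder works from left to right. In a typical column, only
about a $\delta$ fraction of the symbols are still unknown when the
decoder reaches it.

This staircase is due to Hassani and Urbanke \cite[Scheme~I]{HU14},
who used it with polar transforms and Reed--Solomon codes to obtain
universal codes for memoryless channels. It is a form of generalized
concatenation \cite{BZ74}. What we add is a way to make it withstand
an adversary. The seed selects the shift and the matrix of each block.
To bound the number of bad seeds, we take $m^3$ of them, choose an
overloaded column for each, and count the contribution of a single
block to all these columns together. Unlucky shifts and unlucky
matrices each add $O(m)$ to a main term of order $m^2$. The two costs
therefore add instead of multiplying, and neither depends on the total
number of seeds.

\subsection{Organization}

Section~\ref{sec:prelim} states the results that we use.
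Section~\ref{sec:families} defines erasure code families, proves the
lower bound, and recalls the connection with extractors. The main
theorem is proved in Section~\ref{sec:codes} and applied to bipartite
graphs in Section~\ref{sec:graphs}. Section~\ref{sec:end} lists what
remains open.

\subsection{Preliminaries and Notation}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and use binary logarithms. The prime
power $q$ and the erasure fraction $\delta\in[0,1)$ are fixed, and
hidden constants may depend on them. In running times other than that
of pre-processing, constants may also depend on $\eta$. They never
depend on $\eps$ or on the size of the family. Quasi-linear time in $n$
means time $n(\log n)^{O(1)}$.

For $S\subseteq[N]$, let $\F_q^S\subseteq\F_q^N$ be the space of
vectors supported in $S$. A linear code $\cC\subseteq\F_q^N$
\emph{corrects} $S$ if $\cC\cap\F_q^S=\{0\}$. An $\F_q$-linear code in
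$(\F_q^s)^n$ of dimension $D$ has rate $D/(sn)$, and its distance is
counted in symbols of $\F_q^s$. A family $(\cC_z)_{z\in\zo^d}$ of codes
of length $N$ is \emph{strongly explicit} if, given $z$, any entry of a
generator matrix of $\cC_z$ can be computed in time $\poly(\log N,d)$.
A single code is the case $d=0$.

We use two known constructions. The first is a nearly-MDS code over a
large constant alphabet.

\begin{thm}[{\cite[Theorem~34, with Proposition~8 and
    Corollary~35]{CCS25}}]\label{thm:mds}
  Fix $\delta^*\in[0,1)$. For every $\gamma>0$ there are
  $s^*,n^*=\poly(1/\gamma)$ such that, for each $n\ge n^*$, there is a
  strongly explicit $\F_q$-linear code in $(\F_q^{s^*})^n$ with
  distance greater than $\delta^*n$ and rate at least
  $1-\delta^*-\gamma$. After pre-processing in time
  $\exp(\poly(1/\gamma))$, it can be encoded, and decoded from up to
  $\delta^*n$ erasures, in quasi-linear time.
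\end{thm}

The second is a short code on the Gilbert--Varshamov bound. Here $H_A$
is the $A$-ary entropy function.

\begin{thm}[\cite{PR11}]\label{thm:PR}
  Let $A$ be a prime power and $0<p<1-1/A$. If
  $k\le(1-H_A(p))n$, then a linear code in $\F_A^n$ of dimension $k$
  and distance at least $pn$ can be constructed deterministically in
  time $A^k\poly(n,A)$.
\end{thm}

\section{Erasure Code Families and Symbol-Fixing Extractors}
\label{sec:families}

\subsection{Erasure Code Families}

We follow \cite[Definition~13]{CCS25}, except that we require every
member to have the stated rate.

\begin{defn}
  A sequence of $t$ linear codes in $\F_q^N$ is an
  \emph{$[N,\delta,\eps]_q$-erasure code family} of size $t$ if, for
  each $S\subseteq[N]$ with $|S|\le\delta N$, at most $\eps t$ of the
  codes fail to correct $S$. Its rate is the smallest rate of a member.
\end{defn}

\subsection{A Lower Bound on the Size}

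The next bound is used only to show that our dependence on $\eps$ is
optimal. It applies the Hamming bound to successive punctured codes,
in the manner of known bounds on generalized Hamming weights (cf.\
\cite{ABL99}).

\begin{prop}\label{prop:lower}
  Let $\delta\in(0,1)$ and
  $0<\eta\le\min\{q^{-24},\delta^2,(1-\delta)^4\}$. Put
  $\lambda=\log(1/\eta)$ and $r=\lfloor\lambda^2/(96\log q)\rfloor$,
  and let $N\ge\lambda/\eta$. Given at most $r$ linear codes in
  $\F_q^N$ of rate at least $1-\delta-\eta$, there is a set of size at
  most $\delta N$ that none of them corrects.
\end{prop}

\begin{proof}
  Write $\Delta(S)=(\delta+\eta)N-|S|$, so that $|S|\le\delta N$
  exactly when $\Delta(S)\ge\eta N$. Start with any set of size
  $\lceil(\delta+\eta-\sqrt\eta)N\rceil$. It satisfies
  $\eta^{3/4}N\le\Delta(S)\le\sqrt\eta N$. We enlarge $S$ once for each
  code.

  Suppose that $\Delta=\Delta(S)$ lies in $[\eta N,\sqrt\eta N]$. If
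  the next code $\cC$ does not correct $S$, leave $S$ unchanged.
  Otherwise, let $H$ be a parity check matrix of $\cC$ with at most
  $(\delta+\eta)N$ rows. The space $H\F_q^S$ has dimension $|S|$, and
  hence at most $q^\Delta$ cosets. Let
  $u=\lceil5\Delta\log q/\lambda\rceil$. Since $\Delta\ge\lambda$, we
  have $u\le6\Delta\log q/\lambda\le\sqrt\eta N$. Therefore
  \[
    \binom{N-|S|}{u}\ge\Bigl(\frac{1-\delta}{\sqrt\eta}\Bigr)^{u}
    \ge2^{\lambda u/4}>q^\Delta .
  \]
  So there are distinct $0/1$ vectors $v,v'$ of weight $u$, supported
  outside $S$, with $H(v-v')\in H\F_q^S$. This gives a non-zero codeword
  with at most $2u$ non-zero positions outside $S$. Add these positions
  to $S$. The value of $\Delta$ is multiplied by at least
  \[
    1-12\log q/\lambda\ \ge\ 2^{-24\log q/\lambda},
  \]
  where we used $1-y\ge4^{-y}$ for $y\in[0,1/2]$. Throughout the first
  $r$ steps, therefore, $\Delta\ge\eta^{3/4}N2^{-\lambda/4}=\eta N$.
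\end{proof}

\begin{coro}\label{coro:lower}
  Under the hypotheses of Proposition~\ref{prop:lower}, an
  $[N,\delta,\eps]_q$-erasure code family with $\eps<1$ and rate at
  least $1-\delta-\eta$ has size $t\ge r/\eps$ and error
  $\eps\ge2^{-N}$.
\end{coro}

\begin{proof}
  The proposition gives $\eps t\ge\min\{t,r\}$, and so $\eps t\ge r$.
  Since $r\ge1$, every member fails on one of the at most $2^N$ allowed
  patterns. Some pattern therefore defeats at least $2^{-N}t$ members.
\end{proof}

\subsection{Connection with Symbol-Fixing Extractors}

A \emph{symbol-fixing source} with free set $V\subseteq[N]$ is the
uniform distribution on a coset of $\F_q^V$. Its entropy is $|V|$. A
seeded map is \emph{linear} if it is linear for each seed. It is a
\emph{strong extractor} with error $\eps$ for a class of sources if,
for each source in the class, the pair consisting of a uniform seed and
the output is within statistical distance $\eps$ of uniform. We call it
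a \emph{lossless condenser} with error $\eps$ if, for each source, it
is injective on the support for all but an $\eps$ fraction of the
seeds.

\begin{lem}[\cite{Che09}]\label{lem:ext}
  Let $\cC\subseteq\F_q^N$ have generator matrix $G$ and parity check
  matrix $H$, and let $x$ be drawn from a symbol-fixing source with
  free set $V$. If $\cC$ corrects $[N]\setminus V$, then $Gx$ is
  uniform. If $\cC$ corrects $V$, then $x\mapsto Hx$ is injective on
  the support of the source.
\end{lem}

\begin{proof}
  In the first case no non-zero codeword vanishes on $V$, so the
  columns of $G$ in $V$ form a matrix of full row rank. In the second
  case $\ker H\cap\F_q^V=\{0\}$.
\end{proof}

\section{Linear Erasure Codes with Few Bad Seeds}\label{sec:codes}

Let $0<\eta<1-\delta$, and let $d\ge1$ be the seed length. Throughout
this section, $m$ is the least power of two with $m\ge32/\eta$, and
\[
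  T=m^2,\qquad b=m^3,\qquad A=64m^{14},\qquad\delta'=\delta+16/m .
\]
Here $T$ is the number of shifts, $b$ bounds the number of bad seeds,
$A$ is the number of inner matrices, and $\delta'$ is the fraction of
erasures that a column tolerates. Note that
$\delta'\le\delta+\eta/2\le(1+\delta)/2$.

\subsection{The Ingredients}

\paragraph{The column code.}
Since $\delta'$ varies with $\eta$, we first put Theorem~\ref{thm:mds}
in the form that we need.

\begin{lem}\label{lem:col}
  There are $s_0,n_0=\poly(m)$ with the following property. For each
  multiple $s=\poly(m)$ of $s_0$ and each $\nu\ge n_0$, there is a
  strongly explicit $\F_q$-linear code $\Ccol\subseteq(\F_q^s)^\nu$ of
  rate at least $1-\delta'-3/m$. After pre-processing in time
  $\exp(\poly(m))$, it can be encoded, and decoded from up to
  $\delta'\nu$ erasures, in quasi-linear time.
\end{lem}

\begin{proof}
  Apply Theorem~\ref{thm:mds} with $\delta^*=(1+\delta)/2$ and
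  $\gamma=1/m$, and put $s_0=s^*$ and $n_0=\max\{n^*,m\}$. Take the code
  of length $n'=\lfloor\nu(1-\delta')/(1-\delta^*)\rfloor$, which lies
  between $\nu$ and $2\nu$, and keep its first $\nu$ symbols. If at
  most $\delta'\nu$ of these are erased, then at least
  $(1-\delta^*)n'$ symbols remain, so the original decoder succeeds. In
  particular, puncturing preserves the dimension, and the new rate is
  at least
  \[
    \frac{(1-\delta^*-1/m)n'}{\nu}\ge1-\delta'-\frac1\nu-\frac2m
    \ge1-\delta'-\frac3m .
  \]
  Interleaving $s/s_0$ codewords gives symbols in $\F_q^s$.
\end{proof}

From now on, $s$ is the least multiple of $s_0$ with $2^s>A^2$, and
$\ell=ms$ is the length of a block.

\paragraph{The inner matrices.}
We view a vector in $\F_q^\ell$ as a sequence of $m$ symbols of
$\F_q^s$. For $E\subseteq[\ell]$, put
\[
  e(E)=\min\bigl\{m,\ \lceil|E|/s\rceil+1\bigr\}.
\]
An invertible matrix $U\in\F_q^{\ell\times\ell}$ \emph{resolves} $E$ if
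the first $e(E)$ symbols of $Uv$ are not all zero for any non-zero
$v\in\F_q^E$. In that case, every $c\in\F_q^\ell$ is determined by its
coordinates outside $E$ together with the first $e(E)$ symbols of $Uc$.
The next lemma is a version of the random construction in
\cite[Lemma~16]{CCS25} that covers all sizes of $E$ at once.

\begin{lem}\label{lem:inner}
  There are invertible matrices $U_a\in\F_q^{\ell\times\ell}$, indexed
  by $a\in\F_A$, such that for each $E\subseteq[\ell]$, fewer than $2m$
  of them fail to resolve $E$. They can be found in time
  $\exp(\poly(m))$.
\end{lem}

\begin{proof}
  Choose invertible matrices uniformly and independently. If $e(E)=m$,
  then all of them resolve $E$. Otherwise $e(E)s\ge|E|+s$. For a fixed
  $v\ne0$, the vector $U_av$ is uniform among the non-zero vectors, so
  its first $e(E)$ symbols vanish with probability at most
  $q^{-e(E)s}$. A union bound over $v\in\F_q^E$ shows that $U_a$ fails
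  to resolve $E$ with probability at most $q^{-s}\le2^{-s}$. The
  probability that some $2m$ of the matrices fail on a common set is
  thus at most
  \[
    2^{ms}\cdot A^{2m}\cdot2^{-2ms}=(A^2/2^s)^m<1 .
  \]
  To find the matrices, test each of the at most $q^{A\ell^2}$
  candidates against all $2^\ell$ sets.
\end{proof}

\paragraph{Hashing the seed.}
There are only $A$ inner matrices, but there may be exponentially many
seeds. We assign matrices to seeds by a standard concatenated code of
large distance.

\begin{lem}\label{lem:hash}
  There are an integer $X\le A^2d$ and a map $w\colon\zo^d\to\F_A^X$,
  computable in time quasi-linear in $d$, such that $w(z)$ and $w(z')$
  agree in at most $X/m^7$ positions whenever $z\ne z'$.
\end{lem}

\begin{proof}
  Put $\xi=1/(2m^7)$, so that $A=16/\xi^2$. Let $k\ge1$ be least with
  $\xi kA^k\ge d$. By minimality, $kA^k\le2Ad/\xi$. Encode $z$ as a
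  polynomial over $\F_{A^k}$ with $\lceil d/k\rceil$ coefficients, each
  holding at most $k$ bits of $z$, and evaluate it on the whole field.
  Distinct seeds agree at fewer than $d/k\le\xi A^k$ points.

  We have $H_2(\xi)\le\xi\log(4/\xi)=(\xi/2)\log A$, and hence
  \[
    1-H_A(1-\xi)\ge\xi-H_2(\xi)/\log A\ge\xi/2 .
  \]
  Theorem~\ref{thm:PR} therefore gives a code over $\F_A$ of dimension
  $k$, length $2k/\xi$, and relative distance at least $1-\xi$. Encode
  each evaluation with this code. The total length is
  $X=2kA^k/\xi\le4Ad/\xi^2\le A^2d$, and distinct seeds agree in at most
  $2\xi X$ positions. Since $A^k=O(d)$, constructing the field and the
  inner code takes quasi-linear time, as does fast multipoint
  evaluation.
\end{proof}

\subsection{The Construction}\label{sec:constr}

Put $N_0=m\ell\cdot\max\{A^6,2n_0\}=\poly(1/\eta)$, and let
$N\ge N_0d$.

\paragraph{Blocks.}
Let $\mathcal P$ be the set of the $A^4$ polynomials of degree at most
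three over $\F_A$. Define
\[
  K=\Bigl\lfloor\frac{N}{XA^4\ell}\Bigr\rfloor,\qquad
  J=[K]\times[X]\times\mathcal P,\qquad n=|J| .
\]
Since $XA^4\ell\le N/m$, we have
\begin{equation}\label{eq:length}
  (1-1/m)N\le n\ell\le N .
\end{equation}
Split the first $n\ell$ coordinates into blocks of length $\ell$,
indexed by $J$ in lexicographic order. We write $c_j\in\F_q^\ell$ for
block $j$ of a word $c\in\F_q^N$. This partition does not depend on the
seed.

\paragraph{Labels and shifts.}
Identify $\F_A$ with $\zo^{\log A}$, and let
$\pi\colon\F_A\to\{0,\dots,T-1\}$ read the first $\log T$ bits as an
integer. For a seed $z\in\zo^d$, the \emph{label} and the \emph{shift}
of block $j=(\kappa,x,f)$ are
\[
  a_z(j)=w(z)_x,\qquad g_z(j)=\pi\bigl(f(w(z)_x)\bigr).
\]
This is the usual way of obtaining almost four-wise independence by
hashing into a small domain \cite{WC81}. For each $z$, every shift is
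taken by exactly $n/T$ blocks.

\paragraph{Columns.}
Given $z$ and $c\in\F_q^N$, write
\[
  U_{a_z(j)}\,c_j=(y_{j,1},\dots,y_{j,m})\in(\F_q^s)^m
\]
and place the symbol $y_{j,h}$ in \emph{column} $g_z(j)+h$. A block
contributes at most one symbol to each column. Column $\tau$ is
\emph{full} if $m\le\tau\le T$. For such a column, $\tau-h$ is a valid
shift for every $h\in[m]$, so the column has exactly
\[
  \nu=mn/T=n/m
\]
symbols. By \eqref{eq:length}, $\nu\ge N/(2m\ell)\ge n_0$. Let $\Ccol$
be the code of length $\nu$ from Lemma~\ref{lem:col}.

We order a full column as follows. For $j=(\kappa,x,f)$, the position
of $y_{j,h}$ is the tuple consisting of $h$, $\kappa$, $x$, the three
non-constant coefficients of $f$, and the last $\log(A/T)$ bits of
$f(w(z)_x)$. Given $z$ and $\tau$, each such tuple comes from exactly
one symbol. Indeed, $\tau-h$ supplies the remaining bits of
$f(w(z)_x)$, and this value fixes the constant coefficient of $f$.

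\begin{defn}\label{def:code}
  The code $\cC_z$ consists of the words $c\in\F_q^N$ such that
  \begin{enumerate}
  \item every full column is a codeword of $\Ccol$;
  \item every other column is zero;
  \item the last $N-n\ell$ coordinates of $c$ are zero.
  \end{enumerate}
\end{defn}

\subsection{The Analysis}

\begin{lem}\label{lem:rate}
  The codes $\cC_z$ are linear and have a common dimension
  $D\ge(1-\delta-21/m)N$.
\end{lem}

\begin{proof}
  The matrices $U_a$ are invertible, so the $T-m+1$ full columns may be
  filled with arbitrary codewords of $\Ccol$. Using $\nu s=n\ell/T$ and
  \eqref{eq:length}, we get
  \[
    D=(T-m+1)\dim\Ccol
    \ge\Bigl(1-\frac1m\Bigr)^2\Bigl(1-\delta-\frac{19}m\Bigr)N
    \ge\Bigl(1-\delta-\frac{21}m\Bigr)N. \qedhere
  \]
\end{proof}

For the rest of the analysis, fix $S\subseteq[N]$ with
$|S|\le\delta N$. Let $S_j\subseteq[\ell]$ be the set of erased
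positions in block $j$, and put $e_j=e(S_j)$. Neither depends on the
seed. For $j$ uniform in $J$, \eqref{eq:length} gives
\begin{equation}\label{eq:mean}
  \E_j[e_j]\le\frac{\delta N}{ns}+2\le\frac{\delta m}{1-1/m}+2
  \le\delta m+4 .
\end{equation}

Call the symbol $y_{j,h}$ \emph{flagged} for $z$ if $h\le e_j$, or if
$U_{a_z(j)}$ does not resolve $S_j$. This depends on $S$ and $z$, but
not on the codeword. A seed is \emph{bad} if one of its full columns
contains more than $\delta'\nu$ flagged symbols.

\begin{lem}\label{lem:decode}
  If $z$ is not bad, then every $c\in\cC_z$ can be recovered from its
  coordinates outside $S$ in quasi-linear time. In particular, $\cC_z$
  corrects $S$.
\end{lem}

\begin{proof}
  We recover the columns in increasing order. Those that are not full
  are zero. Consider a full column, and suppose that all earlier columns
  are known. If its symbol $y_{j,h}$ is not flagged, then $h>e_j$, so
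  $y_{j,1},\dots,y_{j,e_j}$ lie in earlier columns. Since $U_{a_z(j)}$
  resolves $S_j$, these symbols and the unerased coordinates of the
  block determine $c_j$, and hence $y_{j,h}$. At most $\delta'\nu$
  symbols of the column remain unknown, and the decoder of $\Ccol$ finds
  them. Once all columns are known, inverting the matrices gives $c$.

  The algorithm computes $w(z)$, does linear algebra of size $\poly(m)$
  in each block, and decodes at most $T$ codewords of $\Ccol$. Each part
  takes quasi-linear time.
\end{proof}

To count the bad seeds, we need a maximal inequality. Its proof is the
classical dyadic chaining argument with fourth moments (cf.\
\cite{Bil68}).

\begin{lem}\label{lem:max}
  Let $h_1,\dots,h_b$ be four-wise independent integer random variables
  with $\Pr[h_i=h]=1/T$ for all $i\in[b]$ and $h\in[m]$. For
  $I\subseteq[m]$, let $Y(I)=|\{i:h_i\in I\}|$. Then
  \[
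    W=\max_{e\in[m]}\bigl|Y([e])-me\bigr|
    \qquad\text{satisfies}\qquad \E[W]\le9m .
  \]
\end{lem}

\begin{proof}
  The variable $Y(I)$ is a sum of four-wise independent indicators and
  has mean $\mu=b|I|/T=m|I|$. For non-empty $I$, expanding the fourth
  power gives
  \[
    \E\bigl[(Y(I)-\mu)^4\bigr]\le\mu+3\mu^2\le4\mu^2 .
  \]
  For $0\le k\le\log m$, split $[m]$ into $2^k$ consecutive intervals of
  length $m2^{-k}$, and let $W_k$ be the largest value of
  $\bigl|Y(I)-m|I|\bigr|$ on these intervals. Then
  \[
    \E[W_k]\le\E[W_k^4]^{1/4}
    \le\bigl(2^k\cdot4m^42^{-2k}\bigr)^{1/4}=\sqrt2\,m\,2^{-k/4}.
  \]
  By the binary expansion of $e$, the set $[e]$ is a disjoint union of
  such intervals, with at most one for each $k$. Hence $W\le\sum_kW_k$,
  and $\E[W]\le\sqrt2\,m/(1-2^{-1/4})<9m$.
\end{proof}

The following lemma is the main step of the proof.

\begin{lem}\label{lem:few}
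  Fewer than $b$ seeds are bad.
\end{lem}

\begin{proof}
  Suppose that $z_1,\dots,z_b$ are distinct bad seeds. For each $i$,
  choose a full column $\tau_i$ with more than $\delta'\nu$ symbols
  flagged for $z_i$. Put $h_i(j)=\tau_i-g_{z_i}(j)$. Under seed $z_i$,
  block $j$ meets column $\tau_i$ exactly when $h_i(j)\in[m]$, and it
  then contributes the symbol $y_{j,h_i(j)}$. Define
  \[
    F(j)=\bigl|\{i\in[b]:\ h_i(j)\in[m]\text{ and }
    y_{j,h_i(j)}\text{ is flagged for }z_i\}\bigr| .
  \]
  The sum of $F(j)$ over all blocks is the total number of flagged
  symbols in the chosen columns. Thus
  \begin{equation}\label{eq:lower}
    \E_j[F(j)]>b\delta'\nu/n=\delta'm^2 .
  \end{equation}

  For an upper bound, fix $(\kappa,x)$ and let $j=(\kappa,x,f)$ with $f$
  uniform in $\mathcal P$. The labels $a_i=w(z_i)_x$ do not depend on
  $f$. Each shift $\pi(f(a_i))$ is uniform and each column $\tau_i$ is
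  full, so
  \[
    \Pr_f[h_i(j)=h]=1/T\qquad\text{for all }i\in[b],\ h\in[m].
  \]
  In particular, $\E_f[F(j)]\le bm/T=m^2$ for every $(\kappa,x)$.

  Suppose now that $a_1,\dots,a_b$ are distinct. Then the values
  $f(a_i)$ are four-wise independent, so Lemma~\ref{lem:max} applies to
  the variables $h_i(j)$. For every $f$, Lemma~\ref{lem:inner} shows
  that $U_{a_i}$ fails to resolve $S_j$ for fewer than $2m$ indices $i$.
  Every other index counted by $F(j)$ has $h_i(j)\in[e_j]$. Therefore,
  for every $f$,
  \[
    F(j)\le Y([e_j])+2m\le me_j+W+2m .
  \]
  The number $e_j$ may depend on $f$ in any way, because $W$ is a
  maximum over all its possible values. Averaging over $f$ gives
  $\E_f[F(j)]\le m\,\E_f[e_j]+11m$.

  By Lemma~\ref{lem:hash}, the labels fail to be distinct for at most a
  fraction $\binom b2m^{-7}\le1/m$ of the values of $x$. For those
  values we use the bound $m^2$. Averaging over $(\kappa,x)$ and
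  applying \eqref{eq:mean}, we obtain
  \[
    \E_j[F(j)]\le m(\delta m+4)+11m+m=\delta m^2+16m=\delta'm^2 .
  \]
  This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Setting Up the Parameters}

\begin{thm}\label{thm:main}
  Fix a prime power $q$ and $\delta\in[0,1)$. For every
  $\eta\in(0,1-\delta)$ there is an $N_0=\poly(1/\eta)$ such that, for
  all integers $d\ge1$ and $N\ge N_0d$, there are linear codes
  $\cC_z\subseteq\F_q^N$, $z\in\zo^d$, with the following properties.
  \begin{enumerate}
  \item Every $\cC_z$ has rate at least $1-\delta-\eta$.
  \item For each $S\subseteq[N]$ with $|S|\le\delta N$, all but fewer
    than $(64/\eta)^3$ of the codes correct $S$, and do so in
    quasi-linear time.
  \item The family is strongly explicit, and every member can be encoded
    in quasi-linear time.
  \end{enumerate}
  The algorithms use a pre-processing step that takes time
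  $\exp(\poly(1/\eta))$, independently of $N$ and $d$.
\end{thm}

\begin{proof}
  Take the codes of Definition~\ref{def:code}. Since
  $32/\eta\le m<64/\eta$, the first property follows from
  Lemma~\ref{lem:rate}, and the second from Lemmas~\ref{lem:decode}
  and~\ref{lem:few}. The pre-processing is that of Lemmas~\ref{lem:col}
  and~\ref{lem:inner}.

  To encode, split the message into $T-m+1$ parts, encode each with
  $\Ccol$ to fill a full column, and apply $U_{a_z(j)}^{-1}$ to the
  symbols of each block $j$. This takes quasi-linear time.

  The rows of the corresponding generator matrix are indexed by a full
  column $\tau$ and a row $v$ of the generator matrix of $\Ccol$. To
  compute block $j$ of such a row, first compute $w(z)$, $a_z(j)$, and
  $h=\tau-g_z(j)$. If $h\notin[m]$, the block is zero. Otherwise,
  compute the position of $y_{j,h}$ in its column, as in
  Section~\ref{sec:constr}, and read the symbol of $v$ at that position.
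  Then apply $U_{a_z(j)}^{-1}$ to the vector that has this symbol in
  place $h$ and zeros elsewhere. Since $\Ccol$ is strongly explicit,
  this takes time $\poly(\log N,d)$.
\end{proof}

\begin{coro}\label{coro:family}
  For every $\eta\in(0,1-\delta)$ there is an $N_1=\poly(1/\eta)$ such
  that, for all $\eps\in(0,1)$ and $N\ge N_1\log(2/\eps)$, there is a
  strongly explicit $[N,\delta,\eps]_q$-erasure code family of rate at
  least $1-\delta-\eta$. Its size is a power of two and is at most
  $2^{19}/(\eps\eta^3)$. The running times are those of
  Theorem~\ref{thm:main}.
\end{coro}

\begin{proof}
  Take $d=\lceil\log(b/\eps)\rceil$. Then $b/2^d\le\eps$ and
  $2^d\le2m^3/\eps\le2^{19}/(\eps\eta^3)$. Moreover,
  $d\le(1+3\log m)\log(2/\eps)$, so $N_1=(1+3\log m)N_0$ suffices.
\end{proof}

\begin{coro}\label{coro:ext}
  Fix $\rho\in(0,1)$. Let $0<\eta<\min\{\rho,1-\rho\}$, $\eps\in(0,1)$,
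  and $N\ge\poly(1/\eta)\log(2/\eps)$. There are linear seeded maps
  \[
    \Ext\colon\F_q^N\times\zo^d\to\F_q^{\lceil(\rho-\eta)N\rceil},\qquad
    \Cond\colon\F_q^N\times\zo^d\to\F_q^{\lfloor(\rho+\eta)N\rfloor},
  \]
  computable in polynomial time, with
  $d\le\log(1/\eps)+3\log(1/\eta)+19$. The first is a strong extractor
  for symbol-fixing sources of entropy at least $\rho N$. The second is
  a lossless condenser for symbol-fixing sources of entropy at most
  $\rho N$. Both have error $\eps$.
\end{coro}

\begin{proof}
  For $\Ext$, apply Corollary~\ref{coro:family} with $\delta=1-\rho$ and
  multiply the input by the first $\lceil(\rho-\eta)N\rceil$ rows of the
  generator matrix of $\cC_z$. For $\Cond$, apply it with $\delta=\rho$
  and multiply by a parity check matrix of $\cC_z$, found by Gaussian
  elimination and padded with zero rows. By Lemma~\ref{lem:ext}, for all
  but an $\eps$ fraction of the seeds the first map has uniform output,
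  and likewise the second is injective on the support of the source.
\end{proof}

\section{Codes on Bipartite Graphs}\label{sec:graphs}

We now insert our family into the row-by-row construction of
\cite[Section~4]{CCS25}. The family is large enough to give every row
its own code.

\begin{coro}\label{coro:graph}
  Let $\eta$, $d$, and $N$ be as in Theorem~\ref{thm:main}, and let
  $1\le k\le M\le2^d$. There is a linear code in $\F_q^{M\times N}$ of
  dimension at least $k(1-\delta-\eta)N$ whose codewords are determined
  by any submatrix with at least $k+(64/\eta)^3$ rows and at least
  $(1-\delta)N$ columns. Construction, encoding, and decoding take time
  $\poly(M,N)$.
\end{coro}

\begin{proof}
  Since $1-\delta>32/m$, Lemma~\ref{lem:rate} gives $D\ge11N/m\ge d$,
  and so $q^D\ge M$. The field $\F_{q^D}$ can be constructed
  deterministically in time $\poly(D)$ \cite{Sho90}. Encode the message
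  with a Reed--Solomon code of length $M$ and dimension $k$ over this
  field. Fix distinct seeds $z_1,\dots,z_M$, and let row $i$ of the
  matrix be the encoding under $\cC_{z_i}$ of the $i$th Reed--Solomon
  symbol, viewed as a vector in $\F_q^D$. The resulting code has
  dimension $kD$.

  All surviving rows have the same set of erased positions. By
  Theorem~\ref{thm:main}, fewer than $(64/\eta)^3$ of them have a bad
  seed, and the decoder can identify these by counting flagged symbols.
  The other rows yield at least $k$ Reed--Solomon symbols, which
  determine the message.
\end{proof}

A code with this guarantee has dimension at most
$(k+O(\eta^{-3}))\lceil(1-\delta)N\rceil$, the number of entries in the
smallest such submatrix. When $k\ge\eta^{-4}$, the corollary is
therefore optimal up to a factor $1-O(\eta)$, however small $k/M$ is.

\section{Concluding Remarks}\label{sec:end}

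For a fixed small gap $\eta$, the optimal size of an erasure code
family is $\Theta(1/\eps)$, and we have attained it explicitly down to
exponentially small $\eps$. The natural next goal is an explicit family
of size $O(1/(\eps\eta))$, matching random codes in both parameters. We
have not achieved this.

The exponent three arises in our proof as follows. To keep the rate
lost at the ends of the staircase small, each block meets only about an
$\eta$ fraction of the columns. Among $b$ chosen columns it therefore
meets about $\eta b$, and we can afford an error of order $\eta^2b$ in
its count. The shifts cause an error of order $\sqrt{\eta b}$, and the
inner matrices cause one of order $1/\eta$. Each of these alone
requires $b$ of order $\eta^{-3}$, so a better exponent by this route
would have to improve both.

It is also open whether random families are optimal. The number of
codes that some pattern must defeat is known only to lie between
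$\Omega(\log^2(1/\eta))$ and $O(1/\eta)$. Finally, our pre-processing
is still exponential in $\poly(1/\eta)$. A construction in time
$\poly(N,1/\eta)$ would allow polynomially small gaps.

\end{document}
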